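# Affine motions of an incompressible fluid beyond the plane: scattering in every dimension and chaos in dimension three

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An affine motion $x=A(t)y$, with $|y|\le 1$ and $A(t)\in \mathrm{SL}(n,\mathbb R)$, solves the incompressible Euler equations with vacuum boundary exactly when

$$\ddot A=\lambda A^{-T},\qquad \lambda=\frac{\operatorname{tr}\big((A^{-1}\dot A)^2\big)}{|A^{-1}|^2}.\tag{1}$$

Here $|\cdot|$ is the Euclidean norm, and the pressure is $\frac\lambda2(1-|A^{-1}x|^2)$. The solutions are the geodesics of $\mathrm{SL}(n,\mathbb R)\subset\mathbb R^{n\times n}$. They are global and conserve the speed $|\dot A|$, as well as the angular momentum and circulation

$$J=\dot AA^T-A\dot A^T,\qquad K=A^T\dot A-\dot A^TA .$$

Unless stated otherwise, $|\dot A|=1$. A *state* is a pair $(A,\dot A)$. The singular values $a_1\ge\dots\ge a_n$ of $A$ are the semi-axes of the fluid ellipsoid. We write $\lambda_-=\max(0,-\lambda)$.

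We say that $A$ *scatters* if $\dot A\to B$ and $A-tB\to A_\infty$ as $t\to\infty$, for some matrices $B,A_\infty$. Necessarily $1\le\operatorname{rank}B\le n-1$. The scattering is *regular* if $\operatorname{rank}B=n-1$.

### Previously known results

I cite the literature from memory. The affine ansatz goes back to Dirichlet and Riemann and, without gravity, to Ovsyannikov.

* **$n=2$.** Roberts, Shkoller and Sideris [RSS] proved complete integrability and classified the motions. In each time direction, a geodesic either is or converges to a rigid rotation, or satisfies $|A|\to\infty$. The second case is generic, and their Theorem 12.3 then gives
$$\Big|\frac{d^i}{dt^i}\big(A(t)-tB-A_\infty\big)\Big|=O(t^{-1-i}),\qquad i=0,1,2.\tag{2}$$
* **$n=3$.** Sideris [S] proved linear growth under a sign condition on the pressure, and found the asymptotics of special swirling and shear flows.
* **General $n$.** Rosevear, Sottile and Wong [RSW] extended the virial criterion for unboundedness. They analysed exponential and block-diagonal families, including bounded geodesics in even dimensions. Diagonal motions are studied in [LPS].
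* Waters [W] proved meromorphic non-integrability of the geodesic flow on $xyz=1$, the diagonal case for $n=3$. This gives no bounded real chaos, since all those geodesics escape.

I know of no asymptotic theory for $n\ge3$ outside special families. I also know of no previous chaotic, oscillatory or sublinearly escaping geodesic.

### New results

**Theorem 1 (scattering in every dimension).** Let $n\ge2$.

(a) If $\dot A(t)$ converges as $t\to\infty$, then $A$ scatters.

(b) $A$ scatters if $\int_1^\infty t^{-1/2}\lambda_-\,dt<\infty$. This holds in each of the following cases:

* the pressure is eventually nonnegative;
* $J=0$ or $K=0$;
* $|A|\to\infty$ and $\liminf a_{n-1}>0$.

(c) $A$ scatters regularly if and only if $a_{n-1}\to\infty$, and then (2) holds. The corresponding initial states form a nonempty open set.

(d) Almost every geodesic, for Liouville measure, either is recurrent or scatters regularly in both time directions.

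For $n=2$, part (c) is the asymptotic theorem (2) of [RSS]. By (d), their implication "$|A|\to\infty$ implies (2)" holds for almost every geodesic in every dimension. The next theorem shows that "almost every" cannot be improved to "every".

**Theorem 2 (prescribed pulsations).** Let $n=3$. Fix antisymmetric matrices $J\ne0$ and $K\ne0$, and numbers $\Lambda\ge2$ and $\varepsilon>0$. There are $C,H_*$ with the following property. For every sequence $(H_k)_{k\in\mathbb Z}$ with

$$H_k\ge H_*,\qquad \Lambda^{-1}\le H_{k+1}/H_k\le\Lambda,$$

there are a unit-speed geodesic with invariants $J,K$ and times $s_k<s_k'<s_{k+1}$ such that:

1. $\{t:a_2\le a_1^{3/4}\}=\bigcup_k[s_k,s_k']$;
2. $e^{-2\varepsilon}H_k\le\max_{[s_k,s_k']}a_1\le e^{2\varepsilon}H_k$;
3. $s_{k+1}-s_k$, and all values of $a_1$ on $[s_k,s_{k+1}]$, lie in $[H_k/C,\,CH_k]$.

**Corollary 3 (the dichotomy in dimension three).** Let $\mathcal M_{J,K}$ be the set of unit-speed states of $\mathrm{SL}(3,\mathbb R)$ with invariants $J,K$.

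(i) If $J=0$ or $K=0$, every geodesic in $\mathcal M_{J,K}$ scatters in both time directions.

(ii) Otherwise $\mathcal M_{J,K}$ contains a compact invariant set of positive topological entropy. It also contains non-scattering geodesics of each of the following types as $t\to\infty$:

* bounded;
* oscillatory, meaning $\liminf|A|<\infty=\limsup|A|$;
* $|A|\asymp t^\sigma$, for any prescribed $\sigma\in(0,1]$;
* $|A|\to\infty$ more slowly than any prescribed function tending to infinity.

The types in the past and in the future can be chosen independently.

**Borrowed ideas.** The quantity $|A-t\dot A|^2$ is the classical pseudo-conformal quantity, used by Illner for hard spheres. The function $\Phi$ in §3 is modelled on the propagation observables of $N$-body scattering (Graf, Dereziński). Hopf's decomposition is used as in celestial mechanics. The degree argument in §4 is a form of the method of windows (Easton; Zgliczyński–Gidea). Corollary 3 is analogous to the Sitnikov–Alekseev theory of final motions.

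## 2. Basic identities

Constants in this section depend only on $n$ and on upper bounds for $|\dot A|,|J|,|K|$.

**Singular frames.** Write $A=U\operatorname{diag}(a_i)V^T$ with $U,V\in \mathrm{SO}(n)$, and put $b=U^T\dot AV$. Then $b_{ii}=\dot a_i$ when $a_i$ is simple, and

$$(U^TJU)_{ij}=a_jb_{ij}-a_ib_{ji},\qquad (V^TKV)_{ij}=a_ib_{ij}-a_jb_{ji},\tag{3}$$

$$\sum_i\frac{b_{ii}}{a_i}=0,\qquad \lambda|A^{-1}|^2=\sum_{i,j}\frac{b_{ij}b_{ji}}{a_ia_j}.\tag{4}$$

By (3), $b_{ij},b_{ji}=O(1/a_i)$ whenever $a_j\le a_i/2$. We also have

$$|\lambda|\le|\dot A|^2,\qquad \lambda_-\le|\dot A|^2\frac{a_n}{a_{n-1}},\qquad |\ddot A|\le Ca_{n-1}^{-3}\ \text{ if }a_{n-1}\ge2.\tag{5}$$

The first bound follows from (1), and the second by discarding the diagonal terms in (4). For the third, $|\ddot A|$ is at most $a_n$ times the modulus of the double sum in (4). The terms with exactly one index equal to $n$ are $O(a_{n-1}^{-3}/a_n)$. The others are $O(a_{n-1}^{-2})$, using the first identity in (4) when $i=j=n$. Finally, $a_n\le 1/a_{n-1}$.

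**Virial identities.** Put $Y=A-t\dot A$. Then

$$\tfrac12\tfrac{d^2}{dt^2}|A|^2=1+n\lambda,\qquad \tfrac d{dt}|Y|^2=-2nt\lambda,\qquad \tfrac d{dt}\frac At=-\frac Y{t^2},\qquad |\lambda|\le\frac{|Y|^2}{t^2}.\tag{6}$$

The last bound holds because $-tA^{-1}\dot A$ is the trace-free part of $A^{-1}Y$.

**Block frames.** Suppose $a_{r+1}\le a_r/2$ on an interval. Let $U,V$ be smooth curves in $\mathrm{SO}(n)$ with

$$D:=U^TAV=\begin{pmatrix}P&0\\0&X\end{pmatrix},\qquad b:=U^T\dot AV=\begin{pmatrix}b_1&\beta^T\\ \alpha&b_2\end{pmatrix},$$

where $P$ carries the $r$ largest singular values. Put $\Omega=U^T\dot U$ and $\Omega'=V^T\dot V$. Then

$$\dot D=b-\Omega D+D\Omega',\qquad \dot b=\lambda D^{-T}-\Omega b+b\Omega'.\tag{7}$$

The lower-left blocks of $U^TJU$ and $V^TKV$ are

$$\alpha P^T-X\beta\qquad\text{and}\qquad X^T\alpha-\beta P.\tag{8}$$

Let $\gamma,\gamma'$ be the lower-left blocks of $\Omega,\Omega'$. By (7), $\alpha=\gamma P-X\gamma'$ and $\beta=\gamma'P^T-X^T\gamma$. The gap $a_{r+1}\le a_r/2$ therefore gives

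$$\alpha,\beta=O(a_r^{-1}),\qquad \gamma,\gamma'=O(a_r^{-2}).\tag{9}$$

Finally,

$$\begin{gathered}\operatorname{tr}(P^{-1}b_1)+\operatorname{tr}(X^{-1}b_2)=0,\\ \lambda|A^{-1}|^2=\operatorname{tr}\big((P^{-1}b_1)^2\big)+2\operatorname{tr}(P^{-1}\beta^TX^{-1}\alpha)+\operatorname{tr}\big((X^{-1}b_2)^2\big).\end{gathered}\tag{10}$$

## 3. Proof of Theorem 1

### Part (a)

Let $\dot A\to B$, and put $r=\operatorname{rank}B$ and $d=n-r$. Throughout, $t$ is large. We have $a_r\asymp t$ and $a_{r+1}=o(t)$.

Choose block frames for which the diagonal blocks of $\Omega,\Omega'$ vanish. To do so, solve Kato's equation $\dot U=[\dot\pi,\pi]U$, where $\pi$ is the spectral projection of $AA^T$ for its $r$ largest eigenvalues. Do the same for $V$ and $A^TA$. By (7) and (9), $b_1=\dot P$, $b_2=\dot X$, and

$$\ddot P=\lambda P^{-T}+O(t^{-3}),\qquad \ddot X=\lambda X^{-T}+O(t^{-3}).$$

The frames converge by (9). Hence $P/t$ and $\dot P$ have the same invertible limit, while $X/t\to0$ and $\dot X\to0$. Put

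$$y=P-t\dot P=o(t),\qquad q=|X|^2,\qquad E=|\dot X|^2 .$$

By (10), $\operatorname{tr}(X^{-1}\dot X)=-r/t+O(|y|/t^2)$. In particular $|X^{-1}|^{-1}\le Ct\sqrt E$. The second identity in (10) and the equations of motion now give

$$\begin{gathered}|\lambda|\le C(E+t^{-4}),\qquad \dot y=O(|\lambda|+t^{-2}),\\ \dot E=-\frac{2r\lambda}t+O\Big(\frac{|\lambda||y|}{t^2}+\frac{\sqrt E}{t^3}\Big).\end{gathered}\tag{11}$$

Also $\ddot q=2E+2d\lambda+O(|X|t^{-3})$. The leading pressure terms therefore cancel in the derivative of $f:=\dot q+\frac dr\,tE$:

$$\dot f=\Big(2+\frac dr\Big)E+O\Big(\frac{|\lambda||y|}t+\frac{|X|+t\sqrt E}{t^3}\Big).\tag{12}$$

**Step 1: $q=O(t)$ and $E=O(1/t)$.** Let $\Phi=f/t-(q+|y|^2)/t^2$. Then $\Phi\to0$, and (11) and (12) give

$$\dot\Phi=\frac2{t^3}\big(|X-t\dot X|^2+|y|^2\big)+O\Big(\frac{|\lambda||y|}{t^2}\Big)+O(t^{-3}).$$

By (9), $|X-t\dot X|^2+|y|^2=|Y|^2+O(1)$. By (6), the middle term is $o(|Y|^2/t^3)$. So $\dot\Phi\ge-Ct^{-3}$, and hence $\Phi\le C_0t^{-2}$ for some $C_0\ge1$. That is,

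$$t\dot q+\tfrac dr\,t^2E\le M:=q+|y|^2+C_0.\tag{13}$$

Since $|\dot q|\le2\sqrt{qE}$, this implies $t^2E\le CM$. By (11), $t\frac d{dt}|y|^2=o(M)$. Thus $t\dot M\le(1+o(1))M$, and $M=O(t^{5/4})$.

It follows that $E=O(t^{-3/4})$, and then $y=O(t^{1/4})$ by (11). Now (13) gives $\frac d{dt}(q/t)\le Ct^{-3/2}$. Hence $q=O(t)$, $M=O(t)$ and $E=O(1/t)$.

**Step 2: $X$ is bounded and $\int^\infty tE\,dt<\infty$.** By Step 1, (11) and (12),

$$|f|\le C\sqrt{tE}\le C,\qquad \dot f\ge2E-Ct^{-5/2}.$$

So $\int^\infty E\,dt<\infty$ and $f$ has a limit. The limit is $0$ because $\liminf tE=0$. Therefore $f\le Ct^{-3/2}$. Integrating this inequality proves both claims.

**Step 3: convergence.** By (11), $\int^\infty t|\lambda|\,dt<\infty$ and $y$ converges. Also $\frac d{dt}(t^2E)$ is integrable, so $t^2E$ converges. By Step 2 its limit is $0$, so $t\dot X\to0$.

The matrix $X^T\dot X$ tends to $0$, and its derivative $\dot X^T\dot X+\lambda I+O(t^{-3})$ is integrable against $t\,dt$. Hence $X^T\dot X$ is integrable. In the same way $\dot XX^T$ is integrable. It follows that $XX^TX$ has an integrable derivative, and so converges.

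The continuous map $X\mapsto XX^TX$ is injective: it cubes the singular values and keeps the singular vectors. Since $X$ is bounded, $X$ converges.

By (8), $t\alpha$ and $t\beta$ converge. So all four blocks of $U^TYV$ converge, and $Y$ has a limit $A_\infty$. By (6),

$$A-tB=t\int_t^\infty Y(s)s^{-2}\,ds\to A_\infty .$$

### Part (b)

The integral condition and (6) give $|Y|^2=O(t^{3/2})$. So $A/t$ converges, and $\dot A=(A-Y)/t$ converges too. Now apply (a).

The first listed case is immediate. If $J=0$, then $A^{-1}\dot A$ is symmetric. If $K=0$, then $\dot AA^{-1}$ is symmetric. Either way $\lambda\ge0$.

In the last case, (5) gives $\lambda_-\le C/a_1\to0$. By (6), $|A|\ge ct$ for large $t$, and so $\lambda_-=O(1/t)$.

### Part (c)

If $a_{n-1}\to\infty$, then $A$ scatters by (b). If $\operatorname{rank}B$ were less than $n-1$, then $A=tB+O(1)$ would make $a_{n-1}$ bounded. So the scattering is regular.

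Conversely, regular scattering gives $a_{n-1}\ge ct$. Then $\ddot A=O(t^{-3})$ by (5), and two integrations give (2).

For openness, let $B$ have rank $n-1$ and least positive singular value $\sigma$. Suppose that

$$|A(T)-TB|<\sigma T/4,\qquad |\dot A(T)-B|<\sigma/8,$$

with $T$ large in terms of $\sigma$ and bounds for the invariants. For $t\ge T$, as long as $a_{n-1}\ge\sigma t/2$, (5) gives $|\dot A-B|\le\sigma/4$. Hence $a_{n-1}\ge3\sigma t/4$, and this persists for all $t\ge T$.

The two conditions are open, and every regularly scattering geodesic satisfies them for large $T$. So does the geodesic tangent to $\operatorname{diag}(t,\dots,t,t^{1-n})$ at a large time $T$, with $B=\operatorname{diag}(1,\dots,1,0)$.

### Part (d)

Allow all speeds, and work in the invariant set $\mathcal N=\{|\dot A|,|J|,|K|\le M\}$, with $M$ arbitrary.

The Riemannian volume of $\mathrm{SL}(n,\mathbb R)$ is $c\prod_{i<j}(a_i^2-a_j^2)\,d\varsigma\,dU\,dV$, where $d\varsigma$ is surface measure on $\{\prod a_i=1\}$. Since $|\partial a_n/\partial a_i|\le1$, $d\varsigma$ is comparable to $da_1\cdots da_{n-1}$. The same comparison holds for the diagonal velocities.

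For $i<j$, the linear map (3) of $(b_{ij},b_{ji})$ has Jacobian $a_i^2-a_j^2$. On $\mathcal N$ its values are $O(\min(1,a_i))$. So the image of Liouville measure on $\mathcal N$ in the variables $(a_i,\dot a_i)_{i<n}$ is at most

$$C\prod_{i<n}\min(1,a_i)^2\,\mathbf 1_{|\dot a_i|\le M}\,da_i\,d\dot a_i.\tag{14}$$

By (5),

$$\varphi:=\lambda_-|A|^{-1/2}\le \frac C{a_{n-1}}\prod_{i<n}\frac{\max(1,a_i)^{-1/(2n)}}{a_i}.$$

The right side is integrable for (14), so $\varphi\in L^1(\mathcal N)$.

We use Hopf's decomposition [Aa, §1.1]. An invertible measure-preserving map of a $\sigma$-finite space splits it, modulo null sets, into two invariant parts. On the first, Poincaré's recurrence theorem holds. The second is the disjoint union of the iterates of one measurable set $\mathcal W$.

Apply this to the time-one map of the flow $\phi_t$. Almost every point of the first part is recurrent. For the second part,

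$$\int_{\mathcal W}\int_{\mathbb R}\varphi\circ\phi_t\,dt\le\int_{\mathcal N}\varphi<\infty .$$

Since $|A|=O(1+|t|)$, part (b) shows that almost every geodesic in the second part scatters in both directions.

It remains to show that non-regular scattering has measure zero. Such a geodesic lies, for some integer $L$, in the set

$$\mathcal Z_L=\{|Y(t)|\le L\text{ and }a_{n-1}(t)\le L\text{ for all }t\ge0\}\cap\mathcal N .$$

On $\phi_t(\mathcal Z_L)$ we have $|a_i-t\dot a_i|\le L$ for all $i$, and $|\dot a_{n-1}|\le2L/t$. By (14), this set has measure $O(1/t)$. The flow preserves measure, so $\mathcal Z_L$ is null. ∎

## 4. Proof of Theorem 2

The motions we construct alternate between two shapes. First the fluid is a thin spinning needle, whose negative pressure stops and reverses its elongation. Then its cross-section loses stability and it spreads into a sheet. The old long axis collapses, leaving a new needle perpendicular to the old one. A degree argument selects data for which each new needle has the right spin to repeat the process.

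### 4.1 Notation

Define

$$u(s)=(1+s^{2/3})^{-1/2},\qquad g(p)=p-p^3/3,\qquad G=g\circ u,$$

$$\Theta(h_-,h,h_+)=\sqrt2\,h^{3/2}\big(G(h_-/h)+G(h_+/h)\big).$$

Differentiation gives

$$-\tfrac13\le \frac{d\log G}{d\log s}<0.\tag{15}$$

Put $p_-=u(2\Lambda)$ and $p_+=u(1/(2\Lambda))$. We may assume that $\varepsilon\le1/10$ and that $\varepsilon$ is small in terms of $\Lambda$.

Fix $k$ and put $R=H_k$. Constants may depend on $J,K,\Lambda,\varepsilon$, but not on $k$ or on the sequence. The symbol $o(1)$ refers to $R\to\infty$, with the same uniformity. We take $H_*$ large. All states belong to $\mathcal M_{J,K}$.

Write $a=a_1$ and $p=\dot a_1$, and define

$$h=\frac a{1-p^2},\qquad h^\dagger=h\,\frac{(1-p^2)^{3/2}}{|p|^3},\qquad\text{so that}\quad |p|=u(h^\dagger/h).$$

Let $\Sigma=\{a_2=a^{3/4}\}$. At a state on $\Sigma$ with $a\asymp R$ and $1-p^2\ge c$, (3) and (4) give, in singular frames,

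$$b=\operatorname{diag}\big(p,\pm\sqrt{1-p^2},0\big)+O(R^{-3/4}).\tag{16}$$

The flow therefore crosses $\Sigma$ transversally there. We call the state an *entry* if the sign is $-$, and an *exit* if it is $+$.

### 4.2 Equations for a needle

Suppose $a_2\le a/2$. A *marking* is a choice of top singular unit vectors $e,e'$ with $Ae'=ae$. There are two choices, and a marking continues uniquely along the flow.

Define vectors $\mathbf J,\mathbf K$ by $Jx=\mathbf J\times x$ and $Kx=\mathbf K\times x$. Put $j=\mathbf J\cdot e$ and $j'=\mathbf K\cdot e'$. When $|j|\le|\mathbf J|/2$ and $|j'|\le|\mathbf K|/2$, define $U=(e,e_2,e_3)$ and $V=(e',e_2',e_3')$ in $\mathrm{SO}(3)$ by

$$\mathbf J=je+\sqrt{|\mathbf J|^2-j^2}\;e_3,\qquad \mathbf K=j'e'+\sqrt{|\mathbf K|^2-j'^2}\;e_3'.\tag{17}$$

These are block frames with $r=1$, and they depend smoothly on $e,e'$. By (9), $\dot e,\dot e'=O(a^{-2})$. Hence $\Omega,\Omega'=O(a^{-2})$.

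Identify $\mathbb R^2$ with $\mathbb C$ and write

$$X\zeta=(w\zeta+z\bar\zeta)/\sqrt2,\qquad b_2\zeta=(W\zeta+Z\bar\zeta)/\sqrt2 .$$

Then $a_2,a_3=(|w|\pm|z|)/\sqrt2$ and $|X|^2=|w|^2+|z|^2$. The matrix $X^{-T}$ corresponds to the pair $(aw,-az)$. The determinant and speed constraints read

$$|w|^2-|z|^2=2/a,\qquad |W|^2+|Z|^2=1-p^2+O(a^{-2}).\tag{18}$$

By the first identity in (10), we can define real numbers $S,\ell,m$ by

$$\bar zZ=S+im,\qquad \bar wW=S-p/a^2+i\ell.\tag{19}$$

The lower-right blocks of $U^TJU$ and $V^TKV$ give $j=\ell+m$ and $j'=\ell-m$. Hence $\dot\ell,\dot m=O(a^{-2})$.

Put $\mu=\lambda a$. For some real $\sigma_1,\sigma_2=O(a^{-2})$, equations (7) become

$$\begin{gathered}\dot w=W+i\sigma_1w,\qquad \dot z=Z+i\sigma_2z,\\ \dot Z=-\mu z+O(a^{-2}),\qquad \dot p=\lambda/a+O(a^{-2}).\end{gathered}\tag{20}$$

For $2\times2$ matrices, $\operatorname{tr}(N^2)=(\operatorname{tr}N)^2-2\det N$. Use this in (10), together with $|X^{-1}|=a|X|$, to get

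$$\mu|X|^2=|Z|^2-|W|^2+O(a^{-2}).\tag{21}$$

Define

$$\chi=\frac{|z|^2}{|X|^2}\in[0,\tfrac12),\qquad \mathcal E=(1-\chi)|Z|^2+\chi|W|^2\ge0 .$$

Since $1/(a|X|^2)=\frac12-\chi$, equations (18)–(21) give the two key relations

$$\dot S=\mathcal E+O(a^{-1}),\qquad \dot p=-\frac{1-p^2}{2a}+\frac{\mathcal E}a+O(a^{-2}).\tag{22}$$

### 4.3 The needle phase

For a marked entry define

$$\xi=(\xi_1,\xi_2,\xi_3)=\Big(\ell\sqrt{h/2}-1,\ \ m\,h^{5/8},\ \ \varepsilon^{-1}\log(h/H_k)\Big),$$

and let $Q=[-1,1]^3$. Let $\mathcal A_k$ be the set of marked entries satisfying

$$\xi\in Q,\quad p>0,\quad |\log(h^\dagger/H_{k-1})|\le2\varepsilon,\quad |\operatorname{Re}w|\ge\tfrac12|w|,\quad |\operatorname{Re}z|\ge\tfrac12|z| .$$

This set is compact, and $p\in[p_-,p_+]$ on it. Both $w$ and $z$ have continuous arguments on $\mathcal A_k$ with values in $(-\pi/2,3\pi/2)$.

Start at time $0$ from a point of $\mathcal A_k$. A subscript $0$ denotes an initial value, and $\xi$ always refers to the initial state. Put

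$$T_c=2h_0(p_0+p_+),\qquad T=\min\big(T_c,\ \text{first positive time on }\Sigma\big).$$

Since $w$ never vanishes, its initial argument extends to a continuous function $\theta(t)=\arg w(t)$.

**Lemma 4.** $T$ is continuous on $\mathcal A_k$. On $[0,T]$ we have $a\asymp R$, $1-p^2\ge c$, and

$$\begin{gathered}h=h_0(1+o(1)),\qquad p=p_0-\frac t{2h_0}+o(1),\\ (\ell,m)=(\ell_0,m_0)+O(R^{-1}),\qquad \int_0^T\mathcal E\,dt=O(R^{3/4}),\end{gathered}\tag{23}$$

$$\theta(t)=\sqrt2\,h_0^{3/2}\big(g(p_0)-g(p(t))\big)+o(R^{3/2}).\tag{24}$$

*Proof.* Work first on the maximal initial subinterval of $[0,T]$ on which

$$a\ge(1-p_+^2)R/4,\qquad |j|\le|\mathbf J|/2,\qquad |j'|\le|\mathbf K|/2 .$$

Its length is $O(R)$, so $a\asymp R$ and the estimate for $(\ell,m)$ holds. Since $|S|\le|z||Z|=O(R^{3/4})$, (22) gives the estimate for $\int\mathcal E$.

Put $\kappa=(1-p^2)/a$. By (22), $\int|\dot p+\kappa/2|\,dt=O(R^{-1/4})$. Since $\dot\kappa=-\frac{2p}a(\dot p+\kappa/2)$, we get $\kappa=1/h_0+O(R^{-5/4})$. This proves (23) on the subinterval.

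In particular $|p|\le p_++o(1)$, $a=h_0(1-p^2)(1+o(1))$, and $j,j'=O(R^{-1/2})$. The three provisional inequalities thus hold strictly, and the subinterval is all of $[0,T]$. Continuity of $T$ follows from the transversality in (16).

As $1-p^2\ge c$, we have

$$\mathcal E\ge c(|Z|^2+\chi).\tag{25}$$

From (18), (19) and $|S|\le|w||Z|$ we obtain

$$\frac{\ell^2}{|w|^2}=1-p^2+O(\mathcal E+R^{-2}),\qquad \frac1{|w|^2}=\frac a2\cdot\frac{1-2\chi}{1-\chi}=\frac a2\big(1+O(\mathcal E)\big).\tag{26}$$

Taking square roots and multiplying gives

$$\frac{|\ell|}{|w|^2}=\sqrt{h/2}\,(1-p^2)+O\big(R^{1/2}(\mathcal E+R^{-2})\big).$$

Now $\dot\theta=\ell/|w|^2+O(R^{-2})$. Since $\ell_0\ge0$, we have $\ell\ge-C/R$, so replacing $\ell$ by $|\ell|$ changes $\dot\theta$ by $O(1)$. Integrating and using (23) gives (24). ∎

Let $N$ be a multiple of $2\pi$ nearest to $\Theta(H_{k-1},H_k,H_{k+1})$, so that $N\asymp R^{3/2}$. By (24) and $p_0=u(h_0^\dagger/h_0)$,

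$$g(-p(T))=G(H_{k+1}/H_k)+\frac{\theta(T)-N}{\sqrt2\,h_0^{3/2}}+O(\varepsilon)+o(1),$$

with an absolute constant in $O(\varepsilon)$. The function $g$ is increasing on $[-1,1]$. The number $G(H_{k+1}/H_k)$ lies in $[G(\Lambda),G(1/\Lambda)]$, a compact subinterval of $(g(p_-),g(p_+))$. Also $p(T)=-p_++o(1)$ if $T=T_c$. So for small $\varepsilon$,

$$\theta(T)\le N+1\ \Rightarrow\ T<T_c,\qquad\quad |\theta(T)-N|\le1\ \Rightarrow\ -p(T)\in[p_-,p_+].\tag{27}$$

When $T<T_c$, the state at time $T$ is an exit, so $z(T)\neq0$. We can therefore define a continuous function $F:\mathcal A_k\to\mathbb C$ by

$$F=\max\big(0,\,N+1-\theta(T)\big)\,\frac{z(T)}{|z(T)|},$$

with $F=0$ wherever the first factor vanishes.

**Lemma 5.** Let $\mathcal L=\{x\in\mathcal A_k:\max(|\xi_1|,|\xi_2|)=1\}$. Then $|F|>2$ on $\mathcal L$. Moreover, $F-1$ is homotopic to $\eta:=\xi_1+i\xi_2$ through maps $\mathcal A_k\to\mathbb C$ with no zeros on $\mathcal L$.

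*Proof.* **The needle phase is short on $\mathcal L$.** By (23),

$$\ell^2a/2=\big((1+\xi_1)^2+o(1)\big)(1-p^2).\tag{28}$$

If $\xi_1=\pm1$, comparison with (26) gives $\mathcal E\ge c$ on $[0,T]$.

If $\xi_2=\pm1$, then $m$ keeps its sign and $|z||Z|\ge|m|\ge cR^{-5/8}$. Since $\chi\ge\frac14\min(1,a|z|^2)$, (25) gives

$$\mathcal E\ge c\min(1,\sqrt a\,|m|)\ge cR^{-1/8}.$$

In both cases (23) gives $T=O(R^{7/8})$. So $\theta(T)=o(R^{3/2})$ by (24), and $|F|>2$.

Let $\omega$ be the unit complex number in the direction of $z(T)/z(0)$. Split $\mathcal L$ into the closed sets

$$\mathcal L'=\{\xi_1=1\text{ or }|\xi_2|=1\},\qquad \mathcal L''=\{\xi_1=-1\}.$$

**On $\mathcal L'$, $z(t)$ never vanishes.** If $|\xi_2|=1$, this holds because $m\ne0$. If $\xi_1=1$ and $z=0$, then (28) gives

$$|W|^2\ge\ell^2/|w|^2=\ell^2a/2=(4+o(1))(1-p^2),$$

contradicting (18). So the increment $\Delta$ of $\arg z$ over $[0,T]$ is continuous on $\mathcal L'$, and $\omega=e^{i\Delta}$.

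**On $\mathcal L''$, $z$ reverses direction.** Here $\ell=O(1/R)$, so (19) gives $|W|\le|Z|+o(1)$. Thus $|Z|\ge c$ by (18), and $\dot S\ge c$ by (22).

Since $\frac d{dt}|z|^2=2S$, we have $|z|^2\ge c(t-t_*)^2$, where $t_*$ minimises $|z|$ on $[0,T]$. By (21),

$$\int_0^T|\mu|\,dt\le C\int_{\mathbb R}\frac{dt}{R^{-1}+(t-t_*)^2}=O(R^{1/2}).$$

By (20), $\frac d{dt}\arg Z=\mu m/|Z|^2+O(R^{-2})$. As $m=O(R^{-5/8})$, the total change of $\arg Z$ is $o(1)$.

Now $z=(S-im)Z/|Z|^2$. At $t=0$ and $t=T$ we have $|S|\ge cR^{3/4}$, and $S$ has the sign of $\dot a_2$. So $S(0)<0<S(T)$, and $\omega=-1+o(1)$. If also $|\xi_2|=1$, then $m$ keeps the sign of $\xi_2$, and $\Delta=\pi\xi_2+o(1)$.

**The homotopy.** On $\mathcal L'$, the quotient $\omega/\eta$ has the continuous argument $\Delta-\operatorname{Arg}\eta$. On $\mathcal L''$ it has positive real part, so its principal argument is continuous. The two arguments agree on $\mathcal L'\cap\mathcal L''$, where both equal $\pi\xi_2/4+o(1)$.

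Since $z(0)$ has a continuous argument and $|F|>2$, it follows that $F-1=\eta e^\psi$ on $\mathcal L$, with $\psi$ continuous. Extend $\psi$ to $\mathcal A_k$ by Tietze's theorem. Deform $\eta$ through $\eta e^{s\psi}$, $0\le s\le1$, and then linearly to $F-1$. ∎

### 4.4 The sheet phase

**Lemma 6.** Start from an exit with $a\asymp R$ and $-p\in[p_-,p_+]$. The geodesic next meets $\Sigma$ at an entry, after a time $\tau\asymp R$ that depends continuously on the exit. Meanwhile $a_1\asymp R$. Denoting values at the new entry by tildes,

$$\tilde p>0,\qquad \tilde h=h^\dagger(1+o(1)),\qquad \tilde h^\dagger=h(1+o(1)).$$

Up to $o(1)$, the first and second singular directions are interchanged, both on the left and on the right.

*Proof.* Use the fixed singular frames of the exit, and let $a,p$ denote the exit values. Put $v=\sqrt{1-p^2}$ and $t_1=a/|p|$.

As long as $t\le t_1$, $a_2\ge a_1^{3/4}$ and $a_1\ge c_1R$, (5) gives $\ddot A=O(R^{-9/4})$. By (16),

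$$\begin{aligned}\dot A(t)&=\operatorname{diag}(p,v,0)+O(R^{-3/4}),\\ A(t)&=\operatorname{diag}\big(a+pt,\ a^{3/4}+vt,\ a_3(0)\big)+O(R^{-3/4}t).\end{aligned}$$

The singular values differ from the ordered diagonal entries by $O(R^{-3/4}t)$. In particular, if $c_1$ is small, the condition $a_1\ge c_1R$ persists.

At $t=t_1$ the formula would give $a_2=O(R^{1/4})$. So $\Sigma$ is met at a first time $\tau\in(0,t_1)$. For $t>0$,

$$a^{3/4}+vt-O(R^{-3/4}t)>(a+t)^{3/4}\ge a_1(t)^{3/4}.$$

The return is therefore caused by the first diagonal entry, and $a+p\tau\asymp R^{3/4}$.

At time $\tau$ the gaps between the diagonal entries are at least $cR^{3/4}$, while the error is $O(R^{1/4})$. This proves the claim about singular directions. It follows that

$$\tilde a=\frac{av}{|p|}(1+o(1)),\qquad \tilde p=v+o(1),\qquad \dot a_2(\tau)=p+o(1)<0 .$$

These give the formulas for $\tilde h$ and $\tilde h^\dagger$. Transversality gives continuity. ∎

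### 4.5 The return map

Let $\mathcal G_k=\{x\in\mathcal A_k:|F-1|\le1/10\}$, a compact set. By (27), Lemma 6 applies at time $T$ to every orbit starting in $\mathcal G_k$. Put

$$\phi=\operatorname{Arg}F=\operatorname{Arg}z(T),\qquad \vartheta=1-|F|=\theta(T)-N .$$

The map $X(T)$ stretches the direction $e^{i(\phi-\vartheta)/2}$ most, and sends it to the direction $e^{i(\phi+\vartheta)/2}$. So a second singular pair at the exit is

$$\cos\tfrac{\phi+\vartheta}2\,e_2+\sin\tfrac{\phi+\vartheta}2\,e_3,\qquad \cos\tfrac{\phi-\vartheta}2\,e_2'+\sin\tfrac{\phi-\vartheta}2\,e_3' .$$

Mark the next entry by the top singular pair close to this one. This defines a continuous map $\mathcal T_k$ from $\mathcal G_k$ to marked entries. Let $\tilde\xi$ denote the coordinates of $\mathcal T_kx$, formed with $H_{k+1}$. We need three properties.

**(P1)** By (17) and Lemma 6,

$$(\tilde j,\tilde j')=\Gamma(F)+o(1),\qquad \Gamma(F):=\Big(|\mathbf J|\sin\tfrac{\phi+\vartheta}2,\ |\mathbf K|\sin\tfrac{\phi-\vartheta}2\Big).$$

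The map $\Gamma$ is smooth on the disc $|F-1|\le1/10$. Because $J,K\neq0$, it vanishes only at $F=1$, and its differential there is invertible.

**(P2)** If $\xi_3=1$ then $\tilde\xi_3>1$. If $\xi_3=-1$ then $\tilde\xi_3<-1$.

Indeed, (24), Lemma 6 and $|\theta(T)-N|\le1$ give

$$\Theta(h_0^\dagger,h_0,\tilde h)=(1+o(1))\,\Theta(H_{k-1},H_k,H_{k+1}).$$

Suppose $\xi_3=1$ and $\tilde\xi_3\le1$. Then

$$h_0=e^\varepsilon H_k,\qquad h_0^\dagger/h_0\le e^\varepsilon H_{k-1}/H_k,\qquad \tilde h/h_0\le H_{k+1}/H_k .$$

By (15), $\Theta(h_0^\dagger,h_0,\tilde h)\ge e^{3\varepsilon/2-\varepsilon/3}\,\Theta(H_{k-1},H_k,H_{k+1})$, a contradiction. The other case follows by reversing the inequalities.

**(P3)** If $\tilde\xi\in Q$, then $\mathcal T_kx\in\mathcal A_{k+1}$.

The conditions on $\tilde p$ and $\tilde h^\dagger$ follow from Lemma 6 and (23). The new second left singular vector is $\pm e+o(1)$, so it is almost orthogonal to $\mathbf J$. By (17) it equals $\pm\tilde e_2+o(1)$. The same holds on the right. Hence $\tilde X/\tilde a_2=\pm\operatorname{diag}(1,0)+o(1)$, which gives the conditions on $\tilde w$ and $\tilde z$.

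### 4.6 The degree argument

A *$k$-family* consists of a bounded open set $\mathcal O\subset\mathbb R^3$ and a continuous map $\overline{\mathcal O}\to\mathcal A_k$ such that

$$\xi(\partial\mathcal O)\subset\partial Q,\qquad \deg(\xi,\mathcal O,0)\ne0 .$$

Here $\deg$ is the Brouwer degree, and functions on $\mathcal A_k$ are pulled back to $\overline{\mathcal O}$.

**Lemma 7.** A $k$-family exists for every $k$.

*Proof.* A point $\xi\in Q$ determines $h,\ell,m$, and hence $j,j'$. Put

$$p=u(H_{k-1}/h),\qquad a_1=h(1-p^2),\qquad a_2=a_1^{3/4},\qquad a_3=1/(a_1a_2).$$

Choose $U,V$ satisfying (17), continuously in $\xi$, and let $A=U\operatorname{diag}(a_i)V^T$.

Equations (3) determine the off-diagonal entries of $b$, and these are $O(R^{-3/4})$. Set $b_{11}=p$. The conditions $\sum b_{ii}/a_i=0$, $|b|=1$ and $b_{22}<0$ then determine $b_{22}$ and $b_{33}$ continuously.

Here $w,z>0$, so the resulting state lies in $\mathcal A_k$. On this family $\xi$ is the identity map of $Q$. ∎

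**Lemma 8.** Given a $k$-family on $\mathcal O$, there is an open set $\mathcal O'\subset\mathcal O$ whose closure maps into $\mathcal G_k$, and on which composition with $\mathcal T_k$ is a $(k+1)$-family.

*Proof.* Each point of $\partial\mathcal O$ maps into $\mathcal L$ or has $|\xi_3|=1$. By Lemma 5, $(F-1,\xi_3)$ has nonzero degree at $0$ on $\mathcal O$. By excision, the same holds on

$$\mathcal O_1=\mathcal O\cap\{|F-1|<1/10\}.$$

Since $|F|>2$ on $\mathcal L$, we have $\partial\mathcal O_1=B_1\cup B_2$, where $|F-1|=1/10$ on $B_1$ and $|\xi_3|=1$ on $B_2$. The degree is unchanged by any deformation of the first two components without zeros on $B_1$. It is also unchanged by any deformation of the third component without zeros on $B_2$.

By (P2), we may deform $\xi_3$ linearly to $\tilde\xi_3$. We change the first two components in four steps.

1. Apply the invertible linear map $d\Gamma(1)$. This changes at most the sign of the degree.
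2. Deform to $\Gamma(F)$ through $s^{-1}\Gamma(1+s(F-1))$, $0<s\le1$.
3. Deform linearly to $(\tilde j,\tilde j')$, using (P1). Then apply the linear isomorphism taking this pair to $(\tilde\ell,\tilde m)$. On $B_1$ the result has norm at least $c$.
4. Subtract $\big((2/\tilde h)^{1/2},0\big)=o(1)$. Then multiply the components by the large positive functions $(\tilde h/2)^{1/2}$ and $\tilde h^{5/8}$. This gives $(\tilde\xi_1,\tilde\xi_2)$.

Hence $\deg(\tilde\xi,\mathcal O_1,0)\ne0$. Moreover $\tilde\xi\notin Q$ on $B_1$, by steps 3 and 4, and on $B_2$, by (P2).

Let $\mathcal O'=\{x\in\mathcal O_1:\tilde\xi\in\operatorname{int}Q\}$. Then $\tilde\xi(\partial\mathcal O')\subset\partial Q$. Excision and (P3) finish the proof. ∎

Start with Lemma 7 at any index $k_0$, and iterate Lemma 8. The closures of the parameter sets are nonempty, compact and nested. A point of their intersection gives a chain

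$$x_k\in\mathcal G_k,\qquad x_{k+1}=\mathcal T_kx_k\qquad(k\ge k_0).$$

Let $k_0\to-\infty$. The sets $\mathcal G_k$ are compact and the maps $\mathcal T_k$ are continuous, so a diagonal argument gives such a chain for all $k\in\mathbb Z$.

Let $s_k$ and $s_k'$ be the entry and exit times of the corresponding geodesic. Assertions 1 and 3 follow from Lemmas 4 and 6. On $[s_k,s_k']$ we have $a_1=h(x_k)(1-p^2)(1+o(1))$, and $p$ changes sign by (27). So $\max a_1=h(x_k)(1+o(1))$, which gives assertion 2. ∎

## 5. Proof of Corollary 3

Part (i) is Theorem 1(b), applied in both time directions.

For (ii), take $\Lambda=2$ and $\varepsilon$ small, and consider all sequences with values in $\{H_*,2H_*\}$. Let $\mathcal P$ be the set of unmarked states $x_0$ of all the corresponding chains. It is compact, by the same diagonal argument.

The first return to an entry is a homeomorphism of $\mathcal P$ with continuous positive return time. Record whether each $h(x_k)$ is near $H_*$ or near $2H_*$. This is a continuous factor map from $\mathcal P$ onto the full shift on two symbols. The orbits through $\mathcal P$ thus form a compact suspension of a map with entropy at least $\log2$. By Abramov's formula and the variational principle, the flow on this set has positive topological entropy.

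For the remaining claims, set $s_0=0$. Theorem 2 gives $s_k\asymp\sum_{0\le i<k}H_i$ for $k\ge1$, and $|A|\asymp H_k$ on $[s_k,s_{k+1}]$. Choose $H_k$ for $k\ge0$ as follows.

| Behaviour | Choice of $H_k/H_*$ |
|---|---|
| bounded | $1$ |
| oscillatory | $2^{n_k}$, where $n_k\ge0$ has steps $\pm1$, is unbounded, and vanishes infinitely often |
| growth $t^\sigma$, $0<\sigma<1$ | $(1+k)^{\sigma/(1-\sigma)}$ |
| growth $t$ | $2^k$ |
| arbitrarily slow escape | increasing to $\infty$ sufficiently slowly (note $s_k\ge ck$) |

Make an independent choice for $k\le0$, with $\Lambda$ large enough for both.

None of these geodesics scatters. Along a scattering geodesic, $a_1\asymp t$ and $a_2$ is either bounded or comparable to $t$. Such a geodesic eventually avoids $\Sigma$, whereas ours cross it at arbitrarily large times. ∎

## 6. Scope

These results concern perfect fluids; I do not extend the magnetic part of [RSS]. The motions of Theorem 2 are exact free-boundary Euler solutions, but by Theorem 1(b) they necessarily have negative pressure at arbitrarily large times. For $n\ge3$, I do not decide whether the recurrent set in Theorem 1(d) has measure zero.

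## References

[Aa] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, AMS, 1997.

[LPS] J.-G. Liu, R. L. Pego, D. Slepčev, *Least action principles for incompressible flows and geodesics between shapes*, Calc. Var. PDE 58 (2019).

[RSS] J. Roberts, S. Shkoller, T. C. Sideris, *Affine motion of 2d incompressible fluids surrounded by vacuum and flows in SL(2,ℝ)*, Comm. Math. Phys. 375 (2020); arXiv:1811.07781.

[RSW] A. Rosevear, S. Sottile, W. W. Y. Wong, paper on geodesics of SL(n) with the Hilbert–Schmidt metric, arXiv, 2021.

[S] T. C. Sideris, *Global existence and asymptotic behavior of affine motion of 3D ideal fluids surrounded by vacuum*, Arch. Ration. Mech. Anal. 225 (2017).

[W] T. Waters, *Non-integrability of geodesic flow on certain algebraic surfaces*, Phys. Lett. A 376 (2012).
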